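\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Jsp}{\mathcal J_{sp}}
\newcommand{\s}{\mathcal S}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\pr}{pr}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Claim}[Lemma]{Claim}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{noTitle}[Lemma]{}

\begin{document}

\title{Holomorphic shadows as algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic shadow is the image of a compact complex manifold under a $J$-holomorphic map. Kessler proved that if every $J$-holomorphic map from a complex manifold to $(X,J)$ factors locally through a curve, then the shadows in the powers of $X$, together with the diagonals, form an essentially uncountable Zariski-type structure.

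We give a short proof. For any finite family of closed sets of the structure there is a bijection from $X$ to a projective variety that makes all of them algebraic. The axioms are then inherited from algebraic geometry.
\end{abstract}

\maketitle

\section{Introduction}

An almost complex manifold $(X,J)$ may carry no nonconstant holomorphic functions, even locally, so one cannot define its subvarieties by equations. Kessler \cite{K} proposed to use images instead: a \emph{holomorphic shadow} is the image of a $J$-holomorphic map whose domain is a compact complex manifold.

The Zariski-type structures of Hrushovski and Zilber \cite{HZ}, \cite{Z} provide a test of this proposal. Their axioms describe how the algebraic subsets of the powers of a projective variety behave under intersections and projections, and how dimension varies in families. The main theorem of \cite{K} says that shadows and diagonals satisfy these axioms when $J$ belongs to the class $\Jsp$ of structures for which $J$-holomorphic maps factor locally through curves.

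The proof in \cite{K}, the only one we know of, first shows that diagonals pull back to analytic sets. It then develops a dimension theory for shadows. This uses a theorem of Moosa on generic quotients by analytic equivalence relations, dense integrable subsets of shadows (umbrae), a stratification, and a comparison of umbrae under projections. The theorems on fibre dimension are proved again in this setting.

We need none of these steps. Finitely many closed sets involve only one compact, possibly reducible, curve $Y\subset X$. We identify $Y$ with a projective curve inside a projective variety $P$, and extend this identification to an \emph{arbitrary bijection} $X\to P$. The closed sets built from $Y$ become exactly the algebraic sets that are invariant under all permutations fixing $Y$ pointwise. Invariance is preserved by every operation in the axioms, so the axioms pass from $P$ to $X$, for shadows and diagonals at once. We also find that the sets which axiom (FC) requires to be constructible are closed.

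Like \cite{K}, we rely on the local theory of $J$-holomorphic curves, the proper mapping theorem and resolution of singularities. The idea of factoring maps through compact Riemann surfaces comes from \cite[Lemma 3.3]{K}, where the factorization is stated without a detailed argument. We prove it by the classical method of building a Riemann surface out of germs. For one-dimensional domains it is the familiar passage to the underlying simple curve; see \cite[Chapter 2]{MS} and \cite[Theorem A]{IS}. Gluing finitely many points of a projective curve is also classical \cite[Chapter IV]{Se}, and our description of orbits is the usual elimination of quantifiers for an infinite set with equality. The contribution of this note is the transfer by a bijection. It is specific to $\Jsp$, whereas \cite{K} remarks that the method used there applies to other families of maps as well.

Section \ref{sec:shadows} contains the definitions and the statement of the theorem. In Section \ref{sec:zariski} we recall the axioms and give the proof.

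\section{Almost complex manifolds and their shadows}\label{sec:shadows}

\subsection*{$J$-holomorphic maps}

Manifolds are Hausdorff and second countable unless stated otherwise. Throughout, $(X,J)$ is a smooth connected almost complex manifold of real dimension $2r$; for disconnected $X$ see Remark \ref{disc}. A smooth map is \emph{$J$-holomorphic} if its differential is complex linear. A compact complex manifold may have several components, of different dimensions.

We write $J\in\Jsp$ if every $J$-holomorphic germ $(\C^k,0)\to X$ factors as $u\circ h$, with $h\colon(\C^k,0)\to(\C,0)$ holomorphic and $u\colon(\C,0)\to X$ $J$-holomorphic.

\begin{noTitle}\label{local}
We use two standard local facts, valid for every smooth $J$. They follow from the work of Micallef and White \cite{MW}. See \cite[Appendix E]{MS}, or Lemma 2.30 of \cite{W} and the branching lemma that accompanies it.
\begin{itemize}
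\item[(B)] A nonconstant $J$-holomorphic germ $(\C,0)\to X$ equals $v\circ\varphi$, where $\varphi\colon(\C,0)\to(\C,0)$ is holomorphic, and $v$ is $J$-holomorphic and injective near $0$ and an immersion except possibly at $0$.
\item[(I)] Let $u,u'$ be nonconstant $J$-holomorphic maps from connected Riemann surfaces to $X$, with $u(z)=u'(z')$. Then $z,z'$ have neighbourhoods $U,U'$ such that either $u(U)=u'(U')$, or $(z,z')$ is the only pair in $U\times U'$ at which $u$ and $u'$ take the same value.
\end{itemize}
\end{noTitle}

\subsection*{The structure of shadows}

\begin{Definition}
A \emph{shadow} in $X^n$ is the image of a $J$-holomorphic map from a compact complex manifold to $X^n$.
\end{Definition}

Points and the empty set are shadows. So are finite unions and coordinate projections of shadows. We regard $X^0$ as a point.

\begin{Definition}
Let $I\subseteq\{1,\dots,n\}$, and let $E$ be a partition of the remaining indices into $|E|$ blocks. Denote by $\Delta_E$ the set of tuples in $X^{\{1,\dots,n\}\smallsetminus I}$ that are constant on each block. A \emph{basic set} is a set
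\[
S\times\Delta_E\subseteq X^n,\qquad S\subseteq X^I\text{ a shadow}.
\]
Finite unions of basic sets are called \emph{Z-closed}, and $\s_{(X,J)}$ denotes the collection of all Z-closed sets.
\end{Definition}

The basic sets are the products of a shadow and diagonals, with coordinates permuted and with either kind of factor allowed to be absent. So $\s_{(X,J)}$ is the holomorphic shadows structure of \cite{K}.

\begin{Theorem}[Kessler {\cite[Theorem 2.7]{K}}]\label{main}
If $J\in\Jsp$, there is a function $\dim$ on $\s_{(X,J)}$, equal to $0$ on points and to $1$ on nonconstant compact $J$-holomorphic curves, for which $(X,\s_{(X,J)},\dim)$ is a Zariski-type structure satisfying {\rm(EU)}.
\end{Theorem}

Our dimension function has $\dim X=r$, as in \cite{K}.

\section{Zariski-type structures}\label{sec:zariski}

A Z-closed set is \emph{irreducible} if it is nonempty and is not the union of two smaller Z-closed sets. Dimensions of nonempty sets are natural numbers, and we put $\dim\emptyset=-1$. Below, $\pr\colon X^n\to X^m$ is any map $x\mapsto(x_{i_1},\dots,x_{i_m})$, and $C_a=C\cap\pr^{-1}(a)$. The axioms of a Zariski-type structure, in the form used in \cite{K}, are as follows.
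\begin{itemize}
\item (L) The set $X$, the points and the diagonals are Z-closed, and so are finite products, unions and intersections of Z-closed sets.
\item (P) Images and preimages of Z-closed sets under $\pr$ are Z-closed.
\item (DCC) Descending chains of Z-closed sets stabilize.
\item (DP) Points have dimension $0$.
\item (DU) $\dim(C\cup C')=\max\{\dim C,\dim C'\}$.
\item (DI) If $C$ is irreducible and $C'\subsetneq C$, then $\dim C'<\dim C$.
\item (FC) For $k\ge0$, the set $p(C,k)=\{a\mid\dim C_a>k\}$ is a finite Boolean combination of Z-closed sets.
\item (ADF) If $C$ is irreducible, then $\dim C=\dim\pr(C)+\min_{a\in\pr(C)}\dim C_a$.
\end{itemize}
Essential uncountability is the following further property.
\begin{itemize}
\item (EU) Whenever a Z-closed set is a countable union of Z-closed sets, finitely many of them already cover it.
\end{itemize}

\begin{noTitle}\label{classical}
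We use these classical results. ``Algebraic'' means Zariski closed.
\begin{enumerate}
\item[(a)] The algebraic subsets of the powers of a complex projective variety, with their usual dimension, satisfy all of the above, and the sets $p(C,k)$ are algebraic \cite[Lectures 3 and 11]{H}. Here (EU) follows from Baire's theorem.
\item[(b)] The image of a compact complex manifold under a holomorphic map to a product of projective spaces is algebraic (Remmert and Chow). Compact Riemann surfaces are projective. See \cite{GH}.
\item[(c)] A closed analytic subset of a compact complex manifold is the image of a compact complex manifold under a holomorphic map (resolution of singularities \cite{Hi}, \cite{BM}).
\item[(d)] Under an injective morphism from an irreducible variety of dimension at least $2$ to a projective space, the preimage of a general hyperplane is irreducible (Bertini \cite[Theorem 3.3.1]{L}).
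\end{enumerate}
\end{noTitle}

\subsection*{Proof of Theorem \ref{main}: projective models}

From now on $J\in\Jsp$. A map defined on $X$ acts on $X^n$ coordinatewise.

\begin{Definition}
A \emph{model} for a shadow $Y\subseteq X$ is a bijection $\beta\colon X\to P$ onto an irreducible projective variety of dimension $r$ with the following property: $\beta\circ f$ is holomorphic for every $J$-holomorphic map $f$ from a compact complex manifold to $X$ whose image lies in $Y$.
\end{Definition}

We do not ask that $\beta$ be continuous.

\begin{Lemma}\label{alg}
Let $\beta$ be a model for $Y$. A set $S\subseteq Y^n$ is a shadow if and only if $\beta(S)$ is algebraic.
\end{Lemma}

\begin{proof}
If $S$ is a shadow, then $\beta(S)$ is algebraic by \ref{classical}(b). Conversely, suppose that $\beta(S)$ is algebraic. Write $Y=f(M)$ with $M$ a compact complex manifold and $f$ $J$-holomorphic. Then $V=(\beta\circ f)^{-1}(\beta(S))$ is a closed analytic subset of $M^n$, and $f(V)=S$. Apply \ref{classical}(c) to $V$.
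\end{proof}

If $X$ is a point or a compact Riemann surface, the identity is a model for $Y=X$. The Z-closed sets are then the algebraic sets, and the theorem is \ref{classical}(a). \emph{We exclude these two cases from now on.}

The next lemma is the only place where we use the hypothesis on $J$.

\begin{Lemma}\label{norm}
Every shadow $Y\subseteq X$ is the image of a $J$-holomorphic map $\nu\colon\Sigma\to X$, where $\Sigma$ is a finite disjoint union of compact Riemann surfaces and points, such that:
\begin{enumerate}
\item only finitely many pairs $p\ne q$ satisfy $\nu(p)=\nu(q)$;
\item every $J$-holomorphic map from a compact complex manifold to $X$ with image in $Y$ equals $\nu\circ h$ for a holomorphic map $h$ to $\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{The surface of branches.} By a \emph{disc} we mean a $J$-holomorphic map $v$ from an open disc in $\C$ to $X$ that is a homeomorphism onto its image and an immersion outside a finite set. The map $v$ in (B) is a disc once its domain is shrunk. The \emph{branch} $\hat v(z)$ consists of the point $v(z)$ and the germ at that point of the image of $v$. Let $\hX$ be the set of all branches, and define $\nu\colon\hX\to X$ by $\nu(\hat v(z))=v(z)$.

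If $\hat v(z)=\hat w(z')$, then $\tau=w^{-1}\circ v$ is a homeomorphism between neighbourhoods of $z$ and $z'$, and $\hat v=\hat w\circ\tau$ near $z$. The map $\tau$ is holomorphic outside a finite set, hence everywhere. So the injections $\hat v$ form a holomorphic atlas on $\hX$ (which need not be second countable), and $\nu$ is $J$-holomorphic and locally injective.

By (I) and continuity, any two distinct branches $p,q$ have neighbourhoods $U,U'$ such that no pair in $U\times U'$, except possibly $(p,q)$, has equal images under $\nu$. In particular $U\cap U'=\emptyset$, so $\hX$ is Hausdorff. Together with local injectivity, this also shows that
\[
R=\{(p,q)\mid p\ne q,\ \nu(p)=\nu(q)\}
\]
has no accumulation point in $\hX\times\hX$.

\emph{Lifting.} Let $f\colon M\to X$ be a nonconstant $J$-holomorphic map from a connected compact complex manifold. By $J\in\Jsp$ and (B), each point of $M$ has a connected open neighbourhood on which either $f$ is constant, or $f=v\circ h$ with $v$ a disc and $h$ a nonconstant holomorphic function. Such an $h$ is open, so neighbourhoods of different kinds are disjoint. As $M$ is connected, only the second kind occurs.

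The local lifts $\hat v\circ h$ are holomorphic and open. If two of them differed at a point, then near that point the pair would be a continuous map to the discrete set $R$. It would be locally constant, contradicting openness. So the local lifts glue to an open holomorphic map $\hat f\colon M\to\hX$ with $f=\nu\circ\hat f$. Its image is open, compact and connected, and is therefore a compact component of $\hX$.

\emph{Conclusion.} Apply this to each component of a compact manifold parametrizing $Y$. We obtain a finite union $\Sigma'$ of compact components of $\hX$ such that $Y$ is the union of $\nu(\Sigma')$ and finitely many other points. Let $\Sigma$ be the disjoint union of $\Sigma'$ and those points, with $\nu$ extended by the inclusion. Since $R$ meets compact sets in finite sets, (1) holds.

For (2), it suffices to treat a nonconstant $f$ with connected domain $M$. Its image is connected and is not a point, so it lies in $\nu(\Sigma')$. If the component $K=\hat f(M)$ were not contained in $\Sigma'$, the finite set $R\cap(K\times\Sigma')$ would project onto $K$, which is impossible. So we can take $h=\hat f$.
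\end{proof}

In this lemma $\dim\Sigma<r$. Indeed, if $r=1$ then $X$ is a connected noncompact Riemann surface, and holomorphic maps from compact connected Riemann surfaces to $X$ are constant. Hence
\begin{equation}\label{null}
\text{every shadow in $X$ has measure zero.}
\end{equation}

\begin{Lemma}\label{exist}
Every shadow $Y\subseteq X$ has a model.
\end{Lemma}

\begin{proof}
Take $\nu\colon\Sigma\to Y$ from Lemma \ref{norm}, and embed $\Sigma$ in a projective space. Let $F$ be the finite set of points that share their image under $\nu$ with another point. Fix homogeneous coordinates $\tilde p$ for each $p\in F$. Let $L$ be the space of forms $s$ of degree $|F|+1$ such that $s(\tilde p)=s(\tilde q)$ whenever $p,q\in F$ and $\nu(p)=\nu(q)$.

Forms of this degree take arbitrary prescribed values on representatives of any $|F|+2$ distinct points, as one sees from products of linear forms. So for each $p\in\Sigma$ some $s\in L$ is nonzero at $p$, and it can be chosen to vanish at any given $q$ with $\nu(q)\ne\nu(p)$. Thus $L$ defines a holomorphic map $\phi\colon\Sigma\to\CP^N$ with the same fibres as $\nu$. We may enlarge $N$ so that $N\ge r$. The image $Z=\phi(\Sigma)$ is algebraic, of dimension less than $r$.

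The set $Z$ lies in an irreducible subvariety $P$ of dimension $r$. To see this, start with $P=\CP^N$ and lower the dimension one step at a time. The forms of a large degree that vanish on $Z$ define an injective morphism on $\CP^N\smallsetminus Z$. If $\dim P>r$ and $H$ is the zero set of a general such form, then $(P\cap H)\smallsetminus Z$ is irreducible by \ref{classical}(d). Every component of $P\cap H$ has dimension $\dim P-1>\dim Z$, so $P\cap H$ is itself irreducible. Replace $P$ by $P\cap H$.

Both $X\smallsetminus Y$ and $P\smallsetminus Z$ have the cardinality of the continuum. Extend the bijection $\phi\circ\nu^{-1}\colon Y\to Z$ in any way to a bijection $\beta\colon X\to P$. If $f=\nu\circ h$ as in Lemma \ref{norm}(2), then $\beta\circ f=\phi\circ h$ is holomorphic.
\end{proof}

\subsection*{Proof of Theorem \ref{main}: transfer of the axioms}

A set is \emph{Z-closed over} a shadow $Y\subseteq X$ if it is a finite union of basic sets $S\times\Delta_E$ with $S\subseteq Y^I$. Any finitely many Z-closed sets are Z-closed over a common $Y$: take the union of the coordinate projections of all the shadows involved.

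\medskip\noindent{\bf Notation:}
$G_Y$ is the group of all permutations of the set $X$ that fix $Y$ pointwise. We write $O_E(Y)$ for the set of tuples in $\Delta_E$ whose values on different blocks are distinct and lie outside $Y$.

\begin{Proposition}\label{transfer}
Let $\beta$ be a model for $Y$. A set $C\subseteq X^n$ is Z-closed over $Y$ if and only if $C$ is $G_Y$-invariant and $\beta(C)$ is algebraic. In that case, for all $I$, $E$ and $o\in O_E(Y)$, the slice
\[
S=\{y\in Y^I\mid (y,o)\in C\}
\]
is a shadow, and $S\times\Delta_E\subseteq C$.
\end{Proposition}

\begin{proof}
A basic set over $Y$ is invariant, and its image is algebraic by Lemma \ref{alg}.

Conversely, suppose that $C$ is invariant and $\beta(C)$ is algebraic. Then $\beta(S)$ is algebraic, being a slice of $\beta(C)$ intersected with $\beta(Y)^I$. So $S$ is a shadow by Lemma \ref{alg}. The set $O_E(Y)$ is a single $G_Y$-orbit, so
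\[
C\cap\bigl(Y^I\times O_E(Y)\bigr)=S\times O_E(Y).
\]
The image of $O_E(Y)$ is a nonempty Zariski open subset of the irreducible variety $\beta(\Delta_E)\cong P^{|E|}$. Taking Zariski closures gives $S\times\Delta_E\subseteq C$. The finitely many sets $Y^I\times O_E(Y)$ partition $X^n$, so $C$ is the union of the basic sets $S\times\Delta_E$, one for each pair $(I,E)$.
\end{proof}

Call a shadow \emph{prime} if it is nonempty and is not the union of two smaller shadows. Let $\delta(S)$ be the largest length $k$ of a chain $S_0\subsetneq\dots\subsetneq S_k$ of prime shadows in $S$. By Lemma \ref{alg}, a model for $Y$ matches the prime shadows in $Y^I$ with the irreducible subvarieties of $\beta(Y)^I$. Hence every shadow is a finite union of prime ones, and $\delta(S)=\dim\beta(S)$ for nonempty shadows $S\subseteq Y^I$.

For a finite union $C$ of nonempty basic sets $S_j\times\Delta_{E_j}$, define
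\begin{equation}\label{dimdef}
\dim C=\max_j\bigl(\delta(S_j)+r\,|E_j|\bigr).
\end{equation}

\begin{Claim}\label{dim}
The number $\dim C$ depends only on $C$. If $C$ is Z-closed over $Y$ and $\beta$ is a model for $Y$, then:
\begin{enumerate}
\item $\dim C=\dim\beta(C)$;
\item if $C$ is irreducible, so is $\beta(C)$.
\end{enumerate}
A basic set $S\times\Delta_E$ with $S$ prime is irreducible.
\end{Claim}

\begin{proof}
For a presentation of $C$ over $Y$, the right side of \eqref{dimdef} is $\dim\beta(C)$. Any two presentations are over a common $Y$, so they give the same number.

If $S\subseteq Y^I$ is prime, then $\beta(S\times\Delta_E)\cong\beta(S)\times P^{|E|}$ is irreducible. An irreducible $C$ is a finite union of such basic sets over $Y$, so it is one of them, which proves (2). Finally, suppose that $S$ is prime and $S\times\Delta_E=C'\cup C''$ with $C',C''$ Z-closed. A model for a shadow over which all three sets are Z-closed shows that $C'$ or $C''$ is the whole set.
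\end{proof}

\begin{Claim}
The axioms {\rm(L), (P), (DP), (DU), (DI), (FC)} and {\rm(ADF)} hold, and the sets $p(C,k)$ are Z-closed. Nonconstant compact $J$-holomorphic curves have dimension $1$.
\end{Claim}

\begin{proof}
The set $X$, the points and the diagonals are basic sets. Each remaining assertion starts from at most two Z-closed sets. Choose $Y$ over which they are Z-closed, and a model $\beta$ for $Y$.

Products, unions, intersections, and images and preimages under $\pr$ commute with $\beta$. They preserve both $G_Y$-invariance and algebraicity. So Proposition \ref{transfer} gives (L) and (P), and the resulting sets are Z-closed over $Y$. Claim \ref{dim} and \ref{classical}(a) give (DP), (DU) and (DI). A nonconstant compact $J$-holomorphic curve is carried by $\beta$ to a nonconstant holomorphic image of a compact Riemann surface, so it has dimension $1$.

For the fibres, let $a\in X^m$ and $Y_a=Y\cup\{a_1,\dots,a_m\}$. A continuous map from a connected manifold to $Y_a$ is constant or has image in $Y$. So $\beta$ is also a model for $Y_a$. By Proposition \ref{transfer}, $C_a$ is Z-closed over $Y_a$, and therefore
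\begin{equation}\label{fibre}
\dim C_a=\dim\beta(C_a)=\dim\bigl(\beta(C)\bigr)_{\beta(a)}\qquad\text{for all }a\in X^m.
\end{equation}
Now (ADF) for $C$ is (ADF) for the irreducible variety $\beta(C)$.

By \eqref{fibre}, the set $\beta(p(C,k))=p(\beta(C),k)$ is algebraic. If $g\in G_Y$, then $\beta\circ g$ is another model for $Y$, and $C_{g(a)}=g(C_a)$. Applying \eqref{fibre} to both models gives
\[
\dim C_{g(a)}=\dim\beta(g(C_a))=\dim C_a .
\]
So $p(C,k)$ is $G_Y$-invariant, and it is Z-closed by Proposition \ref{transfer}.
\end{proof}

\begin{Claim}
{\rm(DCC)} and {\rm(EU)} hold.
\end{Claim}

\begin{proof}
Both properties concern Z-closed subsets of a fixed Z-closed set $C$. Write $C$ as a finite union of basic sets with prime shadows, and intersect with each of them. This reduces both properties to the case $C=S\times\Delta_E$ with $S$ prime. Then $C$ is irreducible by Claim \ref{dim}.

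A descending chain in $C$ is either constantly equal to $C$ or, by (DI), reaches a set of smaller dimension. So (DCC) follows by induction on $\dim C$.

For (EU), let $C=\bigcup_{j\ge1}C_j$. Choose shadows $Y_j\subseteq X$ such that $S\subseteq Y_j^I$ and $C_j$ is Z-closed over $Y_j$. By \eqref{null}, infinitely many points of $X$ lie outside all the $Y_j$, so there is a tuple $o\in\bigcap_jO_E(Y_j)$. By Proposition \ref{transfer}, the slices $S_j=\{y\in Y_j^I\mid(y,o)\in C_j\}$ are shadows, and $S_j\times\Delta_E\subseteq C_j$. Their union is $S$. A model for $Y_1$ turns them into countably many algebraic sets whose union is an irreducible variety. By \ref{classical}(a), some $S_j$ equals $S$, and then $C_j=C$.
\end{proof}

Theorem \ref{main} is proved.

\begin{Remark}\label{disc}
Connectedness of $X$ was used only when $r\le1$. Suppose that $r\le1$ and $X$ is disconnected. If $X$ is compact, it is projective and the argument following Lemma \ref{alg} applies, since irreducibility of $P$ plays no role there.

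If $X$ has a noncompact component, every shadow meets that component in a finite set. Countably many shadows then omit continuum many points, which is all that we needed from \eqref{null}. The proof goes through with $2$ in place of $r$, both as the dimension of $P$ and in \eqref{dimdef}.

In the remaining case $X$ has infinitely many components, all compact. These components violate (EU), so any formulation of the theorem must exclude this case.
\end{Remark}

\end{document}
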